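\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{\bf Overlapping chaotic maps for optimal compression of constrained sources with side information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagaraj, Vaidya and Sundaresan compress a Markov source with forbidden words to its entropy rate by embedding it in a piecewise linear map and storing an initial condition. In this paper, we let the branches of the map overlap, as in distributed arithmetic coding, and give the decoder side information. For an arbitrary source and almost every amount of overlap, we determine how many bits of the initial condition are needed for a message of length $n$, to within $O(\log n)$. For stationary ergodic sources, the rate is the larger of the Lyapunov exponent and the conditional entropy rate. Hence distributed arithmetic coding achieves the Slepian--Wolf limit, which its inventors had left open. For ergodic Markov sources it does so with a decoder of polynomial complexity. Moreover, a single map with two branches, independent of the forbidden words and the probabilities, comes within $O(\log n)$ bits of the best possible code for every such binary source whose conditional entropy rate exceeds the Lyapunov exponent.
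\end{abstract}

\section{Introduction}
Real data obey constraints, and the receiver often holds related data already. A good compression method should exploit both facts. Shannon~\cite{Shannon} showed that a source $X$ on its own needs $H(X)$ bits per symbol, and arithmetic coding~\cite{RL} attains this rate when the source law is known. If the decoder also sees a correlated source $Y$, the limit falls to the conditional entropy rate $H(X|Y)$, even though the encoder does not see $Y$~\cite{SW,Cover}. This Slepian--Wolf limit is attained by random binning or hashing, for which sharp finite-length results are available~\cite{HW}.

Arithmetic coding can be viewed as storing an initial condition of a chaotic map, the Generalized L\"uroth Series (GLS). Nagaraj, Vaidya and Sundaresan~\cite{NVS} adapted this map to a four-state Markov source with forbidden words. They argued that the resulting code has rate $H(X)$ by comparing the entropy with the Lyapunov exponent. Their map must be built from the source law, and its branches are disjoint.

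To go below $H(X)$, Grangetto, Magli and Olmo~\cite{GMO} let the branches overlap; see also~\cite{AMGT}. They called the method distributed arithmetic coding (DAC), and noted that there was no proof that it achieves the Slepian--Wolf limit. The question is raised again in~\cite{Fang10}. Later work analyses coset sizes, distance spectra and error probabilities, mostly for memoryless sources~\cite{FYC,Fang25}. We know of no earlier theorem giving vanishing block error at all rates above $H(X|Y)$. (The recent preprint~\cite{Fang26} also studies these codes, but its full text was not available to us.) Overlapping branches are also studied in fractal geometry. The dimension theorems of~\cite{Hochman,JR} control the information in an initial condition up to $o(n)$ bits, which does not give correct decoding. The injectivity theorem of~\cite{BSS} assumes a transversality condition, which we do not.

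In this paper, we prove a coding theorem for the overlapped GLS. Theorem~\ref{th:main} gives matching upper and lower bounds on the number of bits needed, for any source and any side information. Theorem~\ref{th:erg} evaluates them for stationary ergodic sources, where
\[
\text{rate}=\max\{\text{Lyapunov exponent},\ H(X|Y)\}.
\]
It also shows that neither end needs to know the source law. Theorem~\ref{th:fast} gives an efficient decoder. The entropy rate of~\cite{NVS} is the case of constant $Y$.

The proof treats the initial condition of each message as a curve in the overlap parameter, and counts near-tangencies between these curves. Such counts go back to Wolff~\cite{Wolff} and were applied to projections in~\cite{KOV}. The closest result is that of Zahl~\cite{Zahl}, from which we take the notion of higher-order tangency and the lifting of a curve to its derivatives. Zahl's bound loses a factor $\delta^{-\varepsilon}$ at accuracy $\delta$, which here would cost a number of bits linear in $n$. We prove a version that loses only a power of $\log(1/\delta)$, using Guth's idea of bisecting many small regions with one polynomial~\cite{Guth}.

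\section{Embedding a constrained source}
Logarithms are to base 2. We write $x_i^j=x_i\cdots x_j$ and $x^j=x_1^j$. A \emph{model} $Q$ assigns to each word $u$ a probability vector $Q(\cdot|u)$ on a finite ordered alphabet. Put $Q(u)=\prod_j Q(u_j|u^{j-1})$ and $\imath_Q(u)=-\log Q(u)$. The word $u$ is \emph{allowed} if $Q(u)>0$, and forbidden otherwise. We assume only that every non-zero $Q(a|u)$ is at least some fixed $q\in(0,1/2]$.

Every Markov source of finite order, with any forbidden words, is such a model. The model need not be the true law of the source. It only has to allow every message that the source can emit.

\subsection{The overlapped GLS}\label{sec:gls}
Let $ua$ be allowed, and put $p=Q(a|u)$ and $c=\sum_{b<a}Q(b|u)$. The corresponding inverse branch of the GLS is $z\mapsto c+pz$. It has the fixed point $z_*=c/(1-p)\in[0,1]$, where we take $z_*=0$ if $p=1$. The \emph{overlapped GLS} with parameter $r>0$ uses the $r$-th iterate of this branch,
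\[
\varphi^r_{u,a}(z)=z_*+p^r(z-z_*),
\]
which maps $[0,1)$ into itself. For $r=1$ the images tile $[0,1)$, and for $r<1$ they overlap. The \emph{initial condition} of an allowed word $x$ of length $n$ is
\[
\pi_r(x)=\varphi^r_{\emptyset,x_1}\circ\cdots\circ\varphi^r_{x^{n-1},x_n}(0)
=\sum_{j=1}^n z_j(1-p_j^r)(p_1\cdots p_{j-1})^r ,
\]
where $p_j$ and $z_j$ are the probability and the fixed point at step $j$. We need three properties.
\begin{enumerate}
\item If $uw$ is allowed, then
\begin{equation}\label{eq:split}
\pi_r(uw)=\pi_r(u)+Q(u)^rF_{u,w}(r),
\end{equation}
where $F_{u,w}(r)\in[0,1)$ is the same sum formed from the steps of $w$ alone.
\item $F_{u,w}$ is an entire function of $r$. For $r_0>0$, it is bounded on the half-plane $\mathrm{Re}\,r\ge r_0/2$ by $2/(1-(1-q)^{r_0/2})$. Indeed, terms with $p_j=1$ vanish, and every other $p_j$ is at most $1-q$.
\item If $w$ and $w'$ begin with different letters, then $|F_{u,w}(2)-F_{u,w'}(2)|\ge q^2$. To see this, let the letters be $a<b$, with branches $c_a+p_az$ and $c_b+p_bz$. Then $F_{u,w}(2)\le c_a+p_a\le c_b$, while $F_{u,w'}(2)\ge c_b+p_bc_b$.
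\end{enumerate}

\subsection{Lyapunov exponent}
The expanding branches have slopes $p^{-r}$. If $Q$ is Markov of finite order and the source is stationary and ergodic, then $\imath_Q(X^n)/n$ converges almost surely to a constant $\chi$. The Lyapunov exponent along typical messages is therefore $r\chi$. When $Q$ is the true law, $\chi$ is the entropy rate $H(X)=\lim H(X^n)/n$.

\section{Coding the Initial Condition (with overlaps)}
A \emph{message set} is a prefix-free set of allowed words of length at most $n$. It has at most $q^{-n}$ elements. Except in Section~\ref{sec:fast}, one may think of all allowed words of length $n$.

The encoder sends the first $L$ binary digits of $\pi_r(x)$. These specify a dyadic interval of length $2^{-L}$, which we call a \emph{bin}. The decoder knows $L$ and holds side information $y$. It ranks the messages by decreasing value of a probability law $W(x,y)$, breaking ties lexicographically, and outputs the first message whose initial condition lies in the bin. When $W$ is the true law $P$, this is the maximum a posteriori (MAP) decoder.

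\subsection{Overlapped GLS-coding = Distributed Arithmetic Coding}
For a binary model with probabilities $p_0,p_1$, the branches have images $[0,p_0^r)$ and $[1-p_1^r,1)$. These are exactly the intervals of DAC~\cite{GMO}, which sends about $r\imath_Q(x)$ bits. DAC also needs a termination rule to protect the last symbols. In~\cite{GMO} these symbols are coded without overlap. Here we simply send further digits of $\pi_r(x)$.

\subsection{The decoding length}
Let $L^W_r(x,y)$ be the least integer $L\ge r\imath_Q(x)$ for which the decoder outputs $x$, or $\infty$ if there is none. The output then remains $x$ for all larger $L$. We write $L_r$ for $L_r^P$.

Let $\imath(\cdot|\cdot)=-\log P(\cdot|\cdot)$, where conditioning on a word $u$ means that the message begins with $u$. We shall compare $L_r$ with the \emph{threshold}
\begin{equation}\label{eq:Lambda}
\Lambda_r(x,y)=\max_{u\text{ prefix of }x}\ \bigl[\,r\imath_Q(u)+\imath(x|u,y)\,\bigr].
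\end{equation}
The empty word and $x$ itself count as prefixes. The idea is that messages beginning with $u$ lie in an interval of length $Q(u)^r$, so the first $r\imath_Q(u)$ digits hardly separate them.

\section{Collisions of Initial Conditions (no longer disjoint)}
A \emph{$(k,B,d)$-family} is a list of $N$ real polynomials of degree at most $d$ whose derivatives of orders $0,\dots,k+1$ are bounded in modulus by $B$ on $[0,1]$. Here $B,d\ge1$, and repetitions are permitted. In the next two subsections, $C$ denotes positive constants that depend only on $k$ and $B$.

\subsection{Tangencies are rare}
Let $k\ge1$, let $\ell\le1$ be a power of 2, and divide $[0,1)$ into intervals $I=[s,s+\ell)$. Put
\[
\Gamma_f(r)=\bigl(\ell^{\,i-k}f^{(i)}(r)\bigr)_{i=0}^{k-1}\in\R^k .
\]
A \emph{contact} is an interval $I$ together with two members $f,g$ such that
\[
\|\Gamma_f(s)-\Gamma_g(s)\|_\infty\le B,\qquad |f^{(k)}(s)-g^{(k)}(s)|\ge1/B .
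\]
Contacts are \emph{disjoint} if no member is used twice over the same interval.

\begin{lemma}\label{lem:contact}
A $(k,B,d)$-family has at most $C(Nd)^{1+1/k}$ disjoint contacts.
\end{lemma}

\begin{proof}
Take $T\ge1$ disjoint contacts. Since $T\le N/\ell$, we may assume that $\ell$ is small in terms of $k$ and $B$. To each contact $(I,f,g)$ attach the tube
\[
\{(r,\Gamma_f(r)+v):\ s<r<s+\ell,\ v\in(0,1)^k\}.
\]
The polynomial ham sandwich theorem~\cite{ST,Guth} says that, given $T$ bounded open sets in $\R^{k+1}$, some non-zero polynomial $G$ of degree $D\le CT^{1/(k+1)}$ is positive on half the volume of each set and negative on the other half. Apply it to the tubes. For a constant $K$ to be chosen, let
\[
Z(I,f)=\{v\in[-K,K]^k:\ G(r,\Gamma_f(r)+v)=0\text{ for some }r\in I\}.
\]
For almost every $v$, the polynomial $r\mapsto G(r,\Gamma_f(r)+v)$ is non-zero and has degree at most $Dd$. Writing $|\cdot|$ for Lebesgue measure, we get
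\begin{equation}\label{eq:cross}
\sum_I|Z(I,f)|\le(2K)^kDd\quad\text{for every }f.
\end{equation}
We shall show that $\eta=|Z(I,f)|+|Z(I,g)|\ge1/C$ for every contact. Then disjointness and \eqref{eq:cross} give $T\le CNdT^{1/(k+1)}$, which is the lemma.

Fix a contact. For $0\le\tau\le1$ put $\psi(\tau)=\ell^{-k}(g-f)(s+\ell\tau)$ and
\[
c(\tau)=(\psi,\psi',\dots,\psi^{(k-1)})(\tau)=(\Gamma_g-\Gamma_f)(s+\ell\tau).
\]
The derivatives of $\psi$ up to order $k$ are bounded by $C$, and $|\psi^{(k+1)}|\le2B\ell$. The map $\Phi(\tau_1,\dots,\tau_k)=\sum_jc(\tau_j)$ has Jacobian $\det[\psi^{(i)}(\tau_j)]_{i,j=1}^k$. Replacing $\psi$ by its Taylor polynomial of degree $k$ changes this by at most $C\ell$, and gives the Vandermonde expression
\[
\pm\,\psi^{(k)}(0)^k\prod_{i<j}(\tau_j-\tau_i)\Big/\prod_{i=0}^{k-1}i!\,.
\]
So the Jacobian has modulus at least $1/C$ at the point $\tau^*_j=j/(k+1)$. The first and second derivatives of $\Phi$ are bounded by $C$. By the inverse function theorem, $\Phi((0,1)^k)$ contains a ball of radius $1/C$ about $\Phi(\tau^*)$. Hence, for an integer $m=m(k,B)$, every $z\in[-1,1]^k$ is a sum of $m$ vectors of the form $c(\tau)-c(\sigma)$ with $\sigma,\tau\in(0,1)$. Choose $K=K(k,B)$ larger than $1+(2m+2)\sup\|c\|_\infty$.

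Let $\xi(v)$ be the sign of $G(s,\Gamma_f(s)+v)$. Suppose that
\[
w\notin Z(I,f),\qquad w-c(\sigma)\notin Z(I,g),\qquad w-c(\sigma)+c(\tau)\notin Z(I,f),
\]
with all three vectors in $[-K,K]^k$. Follow the curve $\Gamma_f+w$ from $s$ to $s+\ell\sigma$, then $\Gamma_g+w-c(\sigma)$ to $s+\ell\tau$, and then $\Gamma_f+w-c(\sigma)+c(\tau)$ back to $s$. This path is continuous and avoids the zeros of $G$, so $\xi(w)=\xi(w+c(\tau)-c(\sigma))$.

Applying this $m$ times, we find for each $z\in[-1,1]^k$ that $\xi(v+z)=\xi(v)$ for all $v\in[0,1]^k$ outside a set of measure $3m\eta$. Integrating over $z$, the pairs $(v,v')$ of points of $[0,1]^k$ with $\xi(v)\ne\xi(v')$ have measure at most $3\cdot2^km\eta$.

On the other hand, $G$ bisects the tube and keeps its sign along $\Gamma_f+v$ when $v\notin Z(I,f)$. So $\xi$ takes each of the values $\pm1$ on a part of $[0,1]^k$ of measure at least $1/2-\eta$. Thus either $\eta\ge1/2$ or $2(1/2-\eta)^2\le3\cdot2^km\eta$. In both cases $\eta\ge1/C$.
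\end{proof}

\subsection{Collisions are rare}
Fix $\delta>0$. Two members with difference $h$ \emph{collide} at $r$ if
\[
|h(r)|\le\delta,\qquad \max_{0\le i\le k}|h^{(i)}(r)|\ge1/B .
\]
Let $\nu(r)$ be the largest number of disjoint pairs that collide at $r$. If the collisions are covered by several classes, $\nu(r)$ is at most the sum of the corresponding numbers for the classes.

\begin{lemma}\label{lem:collide}
For a $(k,B,d)$-family with $k\ge0$ and $d\ge\log(2/\delta)$,
\[
\int_0^1\nu(r)\,dr\le Cd^{\,k+2}N(N\delta)^{4^{-k}} .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ there are no collisions unless $\delta\ge1/B$, and then $\nu\le N$ suffices. Let $k\ge1$, and let $\ell_0$ be the largest power of 2 not exceeding $1/(4B^2)$. Since $\nu\le N$, we may assume that $N\delta\le1$ and $\delta\le\ell_0^k$.

\emph{Step 1: scales.} Collisions with $|h^{(i)}(r)|>\ell_0^{k-i}$ for some $i<k$ are covered by the case $k-1$, with a larger $B$. Every other collision has $|h^{(k)}(r)|\ge1/B$. Define its \emph{scale} as the smallest power of two $\ell\ge\delta^{1/k}$ such that
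\[
|h^{(i)}(r)|\le\ell^{k-i}\quad\text{for all }i<k .
\]
Then $\ell\le\ell_0$, and there are at most $d$ scales. Fix one, and put $\delta'=\delta/\ell^k$. It remains to bound its contribution by $Cd^{k+1}N(N\delta)^{4^{-k}}$.

\emph{Step 2: cells.} For a collision of scale $\ell$ at $r\in I=[s,s+\ell)$, Taylor's theorem gives $\|\Gamma_h(s)\|_\infty\le5B$ and $|h^{(k)}(s)|\ge1/(2B)$. A \emph{cell} $R$ consists of an interval $I$ and a cube $5B(z+[0,2]^k)$ with $z\in\mathbb Z^k$. Its members are the $f$ with $\Gamma_f(s)$ in the cube, and $N_R$ is their number. Each collision of scale $\ell$ takes place within a cell. Each $f$ belongs to at most $3^k$ cells over each $I$, so
\begin{equation}\label{eq:cells}
\sum_R\ell N_R\le3^kN .
\end{equation}
Let $\omega_R$ be the integral over $I$ of the largest number of disjoint collisions of scale $\ell$ within $R$. Let $m_R$ be the largest number of disjoint pairs in $R$ whose $k$-th derivatives at $s$ differ by at least $1/(2B)$. We claim that
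\begin{equation}\label{eq:two}
\omega_R\le\ell m_R,\qquad \omega_R\le Cd^{k+1}\ell N_R(N_R\delta')^{4^{1-k}} .
\end{equation}
The first bound is immediate. The second is trivial if $\ell<2\delta^{1/k}$, since then $\delta'>2^{-k}$. Otherwise fix a member $f_0$ of $R$, and replace each member $f$ by $\ell^{-k}(f-f_0)(s+\ell\tau)$, $0\le\tau\le1$. The new polynomials have derivatives up to order $k$ bounded by $C$. At a collision they differ by at most $\delta'$. By minimality of $\ell$, their derivatives of some order below $k$ differ there by more than $2^{-k}$. The case $k-1$ now gives the second bound.

\emph{Step 3: cells with many pairs.} We next show that
\begin{equation}\label{eq:rich}
\#\{R:m_R\ge m\}\le C(Nd/m)^{1+1/k}\qquad(m\ge1).
\end{equation}
We may assume $m\le N$. In a cell with $m_R\ge m$, order each of the $m_R$ pairs by its $k$-th derivatives at $s$, and take a median $\mu$ of the lower values. At least $m/2$ members have value at most $\mu$, and at least $m/2$ others have value at least $\mu+1/(2B)$.

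Keep each member of the family independently with probability $1/m$. Both groups are hit with probability at least $(1-e^{-1/2})^2>1/7$, and the cell then yields a contact with constant $10B$. Choose one contact from each such cell. Each shares a pair $(I,f)$ with fewer than $2\cdot3^k$ others, so a fraction $1/(2\cdot3^k)$ of them can be chosen disjoint. The number $N'$ of members kept satisfies $\mathbb E N'^2\le2(N/m)^2$. Lemma~\ref{lem:contact} and Jensen's inequality give \eqref{eq:rich}.

Summing \eqref{eq:rich} over $m,2m,4m,\dots$ yields
\begin{equation}\label{eq:richsum}
\sum_{R:\,m_R\ge m}m_R\le C(Nd)^{1+1/k}m^{-1/k}.
\end{equation}
This also holds for $0<m<1$, because each $m_R$ is an integer.

\emph{Step 4: summation.} Put $\kappa=(N\delta)^{1/4}$. By \eqref{eq:cells} and \eqref{eq:two}, the cells with $N_R\delta'\le\kappa$ contribute at most $Cd^{k+1}N(N\delta)^{4^{-k}}$. The cells with $m_R\le\kappa N_R$ contribute at most $3^k\kappa N$. All other cells have $m_R>\kappa^2/\delta'$, so by \eqref{eq:richsum} they contribute at most
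\[
C\ell(Nd)^{1+1/k}(\delta'/\kappa^2)^{1/k}=Cd^{1+1/k}N(N\delta)^{1/(2k)} .
\]
Since $N\delta\le1$, all three terms are within the required bound.
\end{proof}

\subsection{Initial conditions rarely collide}
Fix $r_0\in(0,1)$. Here and in Section~\ref{sec:main}, the positive constants $C$ and $\alpha$ depend only on $q$ and $r_0$.

\begin{lemma}\label{lem:gls}
Take $N$ messages that properly extend a word $u$, and let $\gamma\ge0$. Let $\nu(r)$ be the largest number of disjoint pairs $uw,uw'$ among them with $w_1\ne w'_1$ and $|F_{u,w}(r)-F_{u,w'}(r)|\le2^{-\gamma}/N$. Then
\[
\int_{r_0}^1\nu(r)\,dr\le Cn^C2^{-\alpha\gamma}N .
\]
\end{lemma}

\begin{proof}
There is an integer $k=k(q,r_0)\ge1$ such that every difference $h=F_{u,w}-F_{u,w'}$ with $w_1\neq w_1'$ satisfies
\[
\max_{0\le i\le k}|h^{(i)}(r)|\ge1/k\quad\text{for all }r\in[r_0,1].
\]
Otherwise, choose a counterexample for each $k$. By property 2 of Section~\ref{sec:gls} and Montel's theorem, a subsequence converges on $\mathrm{Re}\,r>r_0/2$ to a holomorphic function with a zero of infinite order. The limit is identically zero, which contradicts property 3.

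Put $\delta=2^{-\gamma}/N$. The functions $F_{u,w}$ are uniformly bounded on the disc $|r-1|\le1-r_0/2$. By Cauchy's estimates, their Taylor polynomials of degree $d$ at $r=1$ approximate them in $C^{k+1}[r_0,1]$ to within $C2^{-d/C}$. Since $N\le q^{-n}$, we can choose $d$ with $\log(2/\delta)\le d\le C(n+\gamma)$ so that this error is at most $\delta/(4k)$.

Rescale $[r_0,1]$ to $[0,1]$. We obtain a $(k,B,d)$-family with $B=B(q,r_0)$, in which the pairs in question collide with accuracy $2\delta$. Lemma~\ref{lem:collide} bounds the integral by $C(n+\gamma)^{k+2}N2^{-\gamma4^{-k}}$. Take $\alpha=4^{-k}/2$.
\end{proof}

\section{Constrained Source Coding with Side Information}

\subsection{Decoding length = threshold, up to $O(\log n)$ bits}\label{sec:main}

\begin{theorem}\label{th:main}
Let $X$ be a random message and $Y$ a discrete random variable, with any joint law $P$. Let $\gamma\ge0$.
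\begin{enumerate}
\item[(i)] For every $r\in(0,1]$ and every decoding law $W$,
\[
P\bigl[L_r^W(X,Y)<\Lambda_r(X,Y)-\gamma\bigr]\le Cn^22^{-\gamma}.
\]
\item[(ii)] For the MAP decoder,
\[
\int_{r_0}^1P\bigl[L_r(X,Y)>\Lambda_r(X,Y)+\gamma\bigr]\,dr\le Cn^C2^{-\alpha\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $y$ and $u$, and list the messages extending $u$ by increasing decoding length. Suppose that the $j$-th one, $x$, has finite decoding length $L$. The first $j$ messages are all decoded correctly from $L$ bits, so they lie in different bins. By \eqref{eq:split} and $L\ge r\imath_Q(u)$,
\[
j\le2^LQ(u)^r+2\le3\cdot2^{L-r\imath_Q(u)}.
\]
Hence $L<r\imath_Q(u)+\imath(x|u,y)-\gamma$ implies $P(x|u,y)\le3\cdot2^{-\gamma}/j$. The sum over $j\le q^{-n}$ is at most $Cn2^{-\gamma}$. Average over $y$ and over the words $u$ of a given length, and sum over the $n+1$ lengths.

(ii) We first fix $L$ and prove that
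\begin{equation}\label{eq:fixedL}
\int_{r_0}^1P[\text{error with $L$ bits},\ \Lambda_r\le L-\gamma]\,dr\le Cn^C2^{-\alpha\gamma}.
\end{equation}
We may assume $\gamma\ge\log(1/q)$. Fix $y$. Divide $[r_0,1]$ into $n$ equal intervals, and let $J$ be one of them, with left endpoint $r_1$. For $r\in J$ and allowed $u$ of length at most $n$,
\[
Q(u)^{-r_1}\le Q(u)^{-r}\le q^{-1}Q(u)^{-r_1}.
\]
For $\theta\in(0,1)$, let $V_{u,\theta}$ be the set of messages $x$ properly extending $u$ with
\[
P(x|y)>\theta,\qquad P(x|u,y)\ge2^{\gamma-L}Q(u)^{-r_1}.
\]
This set does not depend on $r\in J$, and $\#V_{u,\theta}\le2^{L-\gamma}Q(u)^{r_1}$.

Let $E_\theta(r)$ be the set of wrongly decoded messages with $P(x|y)>\theta$ and $\Lambda_r(x,y)\le L-\gamma$. If a bin contains $m\ge1$ of them, add the decoder's output for that bin and form $\lfloor(m+1)/2\rfloor\ge m/2$ disjoint pairs. Consider one such pair $uw,uw'$, where $u$ is the longest common prefix. Its lower-ranked member is in $E_\theta(r)$, and hence in $V_{u,\theta}$ by \eqref{eq:Lambda}. The other member is at least as probable, so it is also in $V_{u,\theta}$. Since they share a bin, \eqref{eq:split} gives
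\[
|F_{u,w}(r)-F_{u,w'}(r)|\le2^{-L}Q(u)^{-r}\le q^{-1}2^{-\gamma}/\#V_{u,\theta}.
\]
Apply Lemma~\ref{lem:gls} to each non-empty $V_{u,\theta}$, with $\gamma-\log(1/q)$ in place of $\gamma$. A message has at most $n$ proper prefixes, so
\[
\int_J\#E_\theta(r)\,dr\le Cn^C2^{-\alpha\gamma}\sum_u\#V_{u,\theta}
\le Cn^{C+1}2^{-\alpha\gamma}\,\#\{x:P(x|y)>\theta\}.
\]
Integration over $\theta$ turns the counts on both sides into probabilities given $y$. Summing over $J$ and averaging over $y$ proves \eqref{eq:fixedL}.

Now we may assume $\gamma\ge1$. If $L_r>\Lambda_r+\gamma$, there is an error with $L=\lfloor\Lambda_r+\gamma\rfloor$ bits, and $\Lambda_r\le L-(\gamma-1)$. Outside an event of probability $2^{-\gamma}$ we have $\imath(X|Y)\le n\log(1/q)+\gamma$, and hence $L\le C(n+\gamma)$. Sum \eqref{eq:fixedL}, with $\gamma-1$ in place of $\gamma$, over these values of $L$. Halving $\alpha$ gives (ii).
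\end{proof}

When $\gamma$ is a large multiple of $\log n$, both bounds are summable in $n$. Hence, for any sequence of sources and almost every $r$, we have $|L_r-\Lambda_r|=O(\log n)$ with probability tending to one.

\subsection{Computing the threshold}
From now on, $(X_i,Y_i)_{i\in\mathbb Z}$ is stationary and ergodic with finite alphabets. The message is $X^n$ and the side information is $Y^n$. The model $Q$ is Markov of finite order, allows every word that the source emits, and has $\chi>0$. Constants may now also depend on the source, the model and $r$. Write $H(X|Y)=H(X,Y)-H(Y)$ for the conditional entropy rate, and
\[
\Theta_n=\max\{\imath(X^n|Y^n),\ r\imath_Q(X^n)\}.
\]
By the Shannon--McMillan--Breiman (SMB) theorem, $\Theta_n/n\to\max\{H(X|Y),r\chi\}$ almost surely. We also use its conditional form~\cite[Appendix B]{Down}: if $\mathbf Y$ denotes the whole process $(Y_i)$, then $\imath(X^i|\mathbf Y)/i\to H(X|Y)$ almost surely. Finally, for a discrete variable $U$, any variable $V$ and any conditional law $R$, Markov's inequality gives
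\begin{equation}\label{eq:ratio}
P\bigl[R(U|V)>2^\gamma P(U|V)\bigr]\le2^{-\gamma}.
\end{equation}

\begin{lemma}\label{lem:thr}
If $r\chi\ne H(X|Y)$, then $\Theta_n\le\Lambda_r\le\Theta_n+3\log n$ with probability tending to one. For every $r$, $\Lambda_r/n\to\max\{H(X|Y),r\chi\}$ in probability.
\end{lemma}

\begin{proof}
Let $T_i$ be the term of \eqref{eq:Lambda} for $u=X^i$. Then $\Theta_n=\max\{T_0,T_n\}\le\Lambda_r$.

Suppose that $r\chi<H(X|Y)$. By \eqref{eq:ratio}, with probability at least $1-1/n$, we have for all $1\le i\le n$
\[
T_i-T_0=r\imath_Q(X^i)-\imath(X^i|Y^n)\le r\imath_Q(X^i)-\imath(X^i|\mathbf Y)+2\log n .
\]
By the conditional SMB theorem, $\sup_i[r\imath_Q(X^i)-\imath(X^i|\mathbf Y)]$ is almost surely finite. It is therefore at most $\log n$ with probability tending to one.

Suppose that $r\chi>H(X|Y)$. Let $g_j=-\log Q(X_j|X_{j-m}^{j-1})$, where $m$ is the order of $Q$. By \eqref{eq:ratio}, with probability at least $1-1/n$, we have for all $0\le i<n$
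\[
T_i-T_n\le\imath(X_{i+1}^n|Y_{i+1}^n)-r\sum_{j=i+1}^ng_j+2\log n+O(1).
\]
After shifting time by $n$, the first two terms together are at most
\[
\sup_{l\ge1}\Bigl[\imath(X_{1-l}^0|Y_{1-l}^0)-r\sum_{j=1-l}^0g_j\Bigr].
\]
This is almost surely finite, by the SMB and ergodic theorems for the reversed process. The first claim follows by stationarity.

The second claim follows from the first if $r\chi\ne H(X|Y)$. In the remaining case, use $\Theta_n\le\Lambda_r\le\Lambda_{r'}$ and let $r'$ decrease to $r$.
\end{proof}

\subsection{Overlapped GLS-coding achieves the conditional entropy rate}

\begin{theorem}\label{th:erg}
\begin{enumerate}
\item[(i)] For each source as above and almost every $r\in(0,1]$, there is a constant $C$ such that
\[
P\bigl[\,|L_r(X^n,Y^n)-\Theta_n|\le C\log n\,\bigr]\to1 .
\]
\item[(ii)] There are decoding laws $W_n$ and a null set of parameters, both depending only on $Q$ and the alphabets, such that for every $r$ outside this set and every source as above,
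\[
L_r^{W_n}(X^n,Y^n)/n\to\max\{H(X|Y),\,r\chi\}\quad\text{in probability}.
\]
If moreover $(X,Y)$ is Markov of finite order and $r\chi\ne H(X|Y)$, then the conclusion of (i) holds for $L_r^{W_n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{th:main} and Lemma~\ref{lem:thr}.

For (ii) we use a standard mixture from universal coding~\cite{Shtarkov,Ryabko}. Let $\hat P_m(x,y)$ be the largest probability that a Markov chain of order $m$, with any initial law, gives to the pair $(x,y)$ of words of length $n$. It depends only on the initial block and the transition counts. Each class of pairs sharing these data has total $\hat P_m$-weight at most 1, so $\sum\hat P_m\le(n+1)^{C_m}$. Restrict $\hat P_m$ to allowed $x$ and normalize it. Let $W_n$ be the mixture of these laws with weights $2^{-m-1}$, $m\ge0$. Then
\begin{equation}\label{eq:dom}
P\bigl[P(X^n,Y^n)\le2^{\rho_n}W_n(X^n,Y^n)\bigr]\to1
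\end{equation}
holds for a Markov source with $\rho_n=j\log n$, for some integer $j$. For any ergodic source it holds with $\rho_n=n/j$, for every $j\ge1$. This follows from the SMB theorem and the ergodic theorem, on comparing $P$ with its Markov approximation of sufficiently high order.

Let $\Lambda^W_r$ be the threshold computed from $W_n$. Let $E_n(r)$ be the event $L_r^{W_n}>\Lambda_r^W+\gamma_n$, where $\gamma_n=(\rho_n+C'\log n)/\alpha$. For large $C'=C'(q,r_0)$, Theorem~\ref{th:main}(ii) applied to the law $W_n$ gives
\[
\sum_n2^{\rho_n}\int_{r_0}^1W_n(E_n(r))\,dr<\infty .
\]
So $2^{\rho_n}W_n(E_n(r))\to0$ outside a null set of $r$. We take the union of these null sets over the countably many sequences $\rho_n$ above and over $r_0=1/2,1/3,\dots$. For every other $r$, \eqref{eq:dom} implies $P(E_n(r))\to0$.

By \eqref{eq:ratio}, with probability tending to one, $W_n(X^i,Y^n)\le n^2P(X^i,Y^n)$ for all $i\le n$. Together with \eqref{eq:dom}, this gives $\Lambda_r^W\le\Lambda_r+\rho_n+2\log n$. Using Theorem~\ref{th:main}(i) for the lower bound, we get
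\[
\Lambda_r-3\log n\le L_r^{W_n}\le\Lambda_r+(1+1/\alpha)\rho_n+C\log n
\]
with probability tending to one. Lemma~\ref{lem:thr} completes the proof.
\end{proof}

We note three consequences.
\begin{enumerate}
\item \emph{DAC achieves the Slepian--Wolf limit.} Let $X$ be a constrained Markov source and $Q$ its law. For almost every $r$ with $rH(X)>H(X|Y)$, the usual $r\imath_Q(X^n)$ bits and $O(\log n)$ further digits give vanishing block error, at rate $rH(X)$.

\item \emph{With enough overlap, the code is optimal to within $O(\log n)$ bits.} Let $\epsilon_n^*(L)$ be the least error probability of any code with $L$ bits, even one whose encoder sees $Y^n$. For each $y$, at most $2^L$ messages are decoded correctly, so
\[
\epsilon^*_n(L)\ge P[\imath(X^n|Y^n)>L+\log n]-1/n .
\]
If $r\chi<H(X|Y)$, then $\Theta_n=\imath(X^n|Y^n)$ with probability tending to one. For almost every such $r$, the overlapped GLS with $L+C\log n$ bits therefore has error at most $\epsilon_n^*(L)+o(1)$, uniformly in $L$.

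\item \emph{One map serves all constraints.} For the uniform binary model, $\chi=1$ and
\[
\pi_r(x)=(1-\lambda)\sum_jx_j\lambda^{j-1},\qquad\lambda=2^{-r}.
\]
By (ii), for almost every $r$ this single map has the optimality just described for all stationary ergodic Markov pairs with binary $X$ and $H(X|Y)>r$ at once. The encoder needs to be told only how many digits to send.
\end{enumerate}

``Almost every'' cannot be replaced by ``every''. If $\lambda=(\sqrt5-1)/2$, then $1=\lambda+\lambda^2$, so replacing 011 by 100 does not change $\pi_r$. Take an i.i.d.\ source with $0<P(1)<1/2$ and no side information. The MAP decoder then fails on every message containing 011, however many digits are sent.

\subsection{A polynomial number of paths suffices}\label{sec:fast}
The decoder of~\cite{GMO} is a breadth-first search that keeps the $M$ most probable paths. We analyse this search, aligning the paths by interval length.

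For $j\ge0$, let $U_j$ be the shortest prefix of the message with $\imath_Q(U_j)\ge j$, or the whole message if there is none. Its possible values, over all allowed words of length $n$, form a message set $S_j$. Since $\imath_Q\le j+\log(1/q)$ on $S_j$, each word of $S_{j-1}$ has at most $2/q$ extensions in $S_j$, possibly including itself.

The encoder sends $L=\lceil r\imath_Q(X^n)\rceil+t$ bits, where $t\ge1$. The decoder starts from the empty word, and does the following for $j=1,\dots,\lfloor L/r\rfloor$.
\begin{enumerate}
\item Replace each stored word by its extensions in $S_j$.
\item Discard each $u$ for which $\pi_r(u)$ is farther than $2^{-rj}$ from the received bin.
\item Keep at most $M$ words, namely those with the largest $P(u|Y^n)$.
\end{enumerate}
It outputs the highest-ranked surviving word of length $n$ whose initial condition lies in the bin.

\begin{theorem}\label{th:fast}
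Let $(X,Y)$ be an irreducible aperiodic Markov source of finite order. For almost every $r$ with $r\chi>H(X|Y)$, there is a constant $C$ such that this decoder, with $t=\lceil C\log n\rceil$ and $M=2^{t+5}$, has block error probability tending to zero. It uses $n^{O(1)}$ arithmetic operations.
\end{theorem}

\begin{proof}
There are $O(n)$ stages, each with $O(M)$ words. The probabilities $P(u|Y^n)$ are given by the forward--backward recursion. This proves the bound on the number of operations.

\emph{Step 1: thresholds of prefixes.} Put
\[
\Delta_n=\max_{0\le i\le l\le n}\Bigl[\imath(X_{i+1}^l|X^i,Y^n)-r\bigl(\imath_Q(X^l)-\imath_Q(X^i)\bigr)\Bigr].
\]
We claim that $P[\Delta_n>C_1\log n]=O(n^{-3})$ for some $C_1$. Choose $b$ with $H(X^b|Y^b)<br\chi$. Given $i<l$, cut the positions $i+1,\dots,l$ into blocks of length $b$. Let $R$ be the product of the laws $P(x^b|y^b)$ on the complete blocks and the uniform law on the remaining letters. By \eqref{eq:ratio}, except with probability $n^{-5}$, the first term in the bracket is at most $-\log R+5\log n$.

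With $-\log R$ in place of that term, the bracket is, up to $O(1)$, the sum of a bounded function with negative mean along a finite Markov chain. This is the chain of blocks, each taken with enough preceding letters, and it is irreducible by aperiodicity. By the large deviation bound for such chains~\cite[Section 3.1]{DZ}, a sum of $m$ terms is positive with probability at most $Ce^{-m/C}$. A sum of $O(\log n)$ terms is always $O(\log n)$. Hence, whatever its length, the sum exceeds a suitable multiple of $\log n$ with probability $O(n^{-5})$. A union bound over $i$ and $l$ proves the claim.

Now regard $U_j$ as a message in $S_j$. By \eqref{eq:Lambda},
\[
\Lambda_r(U_j,Y^n)\le rj+\log(1/q)+\Delta_n .
\]
Let $e_j$ be the error probability of the MAP decoder for $U_j$, given $\lceil rj\rceil+t$ digits of $\pi_r(U_j)$. Sum the bound of Theorem~\ref{th:main}(ii) over $j\le n^2$ and over $n$, with $\gamma$ a large multiple of $\log n$. Together with the claim, this shows that for almost every $r$, and $C$ large enough, $\sum_{j\le n^2}e_j\to0$.

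\emph{Step 2: the true path survives.} The word $U_j$ always passes the distance test, by \eqref{eq:split}. The received bin has length at most $2^{-rj}$. So if $U_j$ is dropped at stage $j$, at least $M$ words of $S_j$ are at least as probable as $U_j$ and have initial conditions within $3\cdot2^{-rj}$ of $\pi_r(U_j)$. Call a word with this property \emph{crowded}.

Fix $y$ and $\theta>0$, and consider only words $u\in S_j$ with $P(u|y)>\theta$. Divide the line into intervals of length $2^{-rj}$. If an interval contains a crowded word, the block of seven intervals centred on it contains at least $M$ words. This block meets at most $2^{t+4}=M/2$ bins of length $2^{-\lceil rj\rceil-t}$. Hence the MAP decoder of Step 1 fails on at least half of the words in the block.

Each word lies in seven blocks, so the crowded words number at most 14 times the wrongly decoded ones. Integrating over $\theta$ and averaging over $y$ gives $P[U_j\text{ is crowded}]\le14e_j$. The true path therefore survives all stages with probability tending to one.

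Since $\lfloor L/r\rfloor>\imath_Q(X^n)$, this path ends as $X^n$. By Theorem~\ref{th:erg}(i), with probability tending to one $X^n$ is the highest-ranked message in the received bin. It is then the output.
\end{proof}

\section{Conclusions and Future Research Directions}
We have determined, to within $O(\log n)$ bits, how much of an initial condition is needed to recover a message when the branches of the GLS overlap. The Lyapunov exponent need not equal the entropy, and the map need not match the source. For almost every overlap, any exponent below the conditional entropy rate gives a code that is optimal to within $O(\log n)$ bits. An exponent slightly above it allows decoding of polynomial complexity for ergodic Markov sources.

Several questions remain. The proof names no explicit good value of $r<1$, and its constants are not effective because of the compactness argument in Lemma~\ref{lem:gls}. We do not know whether $O(\log n)$ can be reduced to $O(1)$, as for random binning. We have also assumed exact arithmetic, so the effect of rounding in a practical coder is still to be analysed.

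\begin{thebibliography}{99}
\bibitem{Shannon} C.~E. Shannon, A mathematical theory of communication, \emph{Bell Syst. Tech. J.} 27 (1948).
\bibitem{RL} J. Rissanen and G.~G. Langdon, Arithmetic coding, \emph{IBM J. Res. Dev.} 23 (1979).
\bibitem{SW} D. Slepian and J.~K. Wolf, Noiseless coding of correlated information sources, \emph{IEEE Trans. Inform. Theory} 19 (1973).
\bibitem{Cover} T.~M. Cover, A proof of the data compression theorem of Slepian and Wolf for ergodic sources, \emph{IEEE Trans. Inform. Theory} 21 (1975).
\bibitem{HW} M. Hayashi and S. Watanabe, Finite-length analyses for source and channel coding on Markov chains, arXiv:1309.7528.
\bibitem{NVS} N. Nagaraj, P.~G. Vaidya and R. Sundaresan, A non-linear dynamical systems approach to source compression for constrained sources, arXiv:0709.1545.
\bibitem{GMO} M. Grangetto, E. Magli and G. Olmo, Distributed arithmetic coding for the Slepian--Wolf problem, \emph{IEEE Trans. Signal Process.} 57 (2009); arXiv:0712.0271.
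\bibitem{AMGT} X. Artigas, S. Malinowski, C. Guillemot and L. Torres, Overlapped quasi-arithmetic codes for distributed video coding, \emph{Proc. IEEE ICIP} (2007).
\bibitem{Fang10} Y. Fang, Approximation of DAC codeword distribution for equiprobable binary sources along proper decoding paths, arXiv:1009.5257.
\bibitem{FYC} Y. Fang, N. Yang and J. Chen, Error probability of distributed arithmetic coding, \emph{IEEE Commun. Lett.} 25 (2021).
\bibitem{Fang25} Y. Fang, Overlapped arithmetic codes, arXiv:2502.20781.
\bibitem{Fang26} Y. Fang, An information theoretic view of overlapped arithmetic code, arXiv:2611.37407.
\bibitem{Hochman} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).
\bibitem{JR} T. Jordan and A. Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, \emph{Proc. London Math. Soc.} 122 (2021).
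\bibitem{BSS} B. B\'ar\'any, K. Simon and A. \'Spiewak, Universal projection theorems with applications to multifractal analysis and the dimension of every ergodic measure on self-conformal sets simultaneously, arXiv:2412.03529.
\bibitem{Wolff} T. Wolff, A Kakeya-type problem for circles, \emph{Amer. J. Math.} 119 (1997).
\bibitem{KOV} A. K\"aenm\"aki, T. Orponen and L. Venieri, A Marstrand-type restricted projection theorem in $\R^3$, arXiv:1708.04859.
\bibitem{Zahl} J. Zahl, On maximal functions associated to families of curves in the plane, arXiv:2307.05894.
\bibitem{Guth} L. Guth, The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture, \emph{Acta Math.} 205 (2010).
\bibitem{ST} A.~H. Stone and J.~W. Tukey, Generalized ``sandwich'' theorems, \emph{Duke Math. J.} 9 (1942).
\bibitem{Down} T. Downarowicz, \emph{Entropy in Dynamical Systems}, Cambridge University Press, 2011.
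\bibitem{Shtarkov} Yu.~M. Shtarkov, Universal sequential coding of single messages, \emph{Probl. Inform. Transm.} 23 (1987).
\bibitem{Ryabko} B.~Ya. Ryabko, Twice-universal coding, \emph{Probl. Inform. Transm.} 20 (1984).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\end{thebibliography}

\end{document}
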